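# The sharp noise threshold and the Lyapunov exponent of predominantly expanding circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the circle maps $f=L\psi+a$, with $L$ large, under uniform noise of amplitude $\epsilon$. Blumenthal and Yang gave a finite-time criterion for a positive Lyapunov exponent. We replace their non-recurrence hypothesis by a finite summability condition and find the optimal noise threshold, including its constant. Above the threshold the exponent equals $\int\log|f'|\,dx+O(L^{-1/2})$, uniformly in $\epsilon$. Outside a set of parameters of measure $O(1/L)$, which is the optimal order, this holds for all $\epsilon>0$ at once.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. Let $\psi:\mathbb T\to\mathbb R$ be $C^2$, with $\psi''\ne0$ on its critical set $\mathcal C$. Put $f=L\psi+a$ and consider the Markov chain
$$X_{n+1}=f(X_n+\omega_n)\pmod 1,$$
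where the $\omega_n$ are independent and uniform on $[-\epsilon,\epsilon]$. Its Lyapunov exponent is
$$\lambda=\lim_{n\to\infty}\frac1n\sum_{i<n}\log|f'(X_i+\omega_i)|.$$

### Previous results

Blumenthal and Yang [BY] assume
$$(\mathrm{H3})_{d_0,k}:\qquad \operatorname{dist}(f^j(c),\mathcal C)\ge d_0\quad\text{for all }c\in\mathcal C,\ 1\le j\le k.$$
For $\beta\in(0,1)$, $\alpha\ge 0$, large $L$ and $\epsilon\ge L^{-(2k+1)(1-\beta)+\alpha}$, they obtain a unique, fully supported stationary measure and
$$\lambda\ge\min\Big\{\frac{\alpha}{k+1},\frac1{10}\Big\}\log L.$$
They also show that sinks can survive noise of order $L^{-(2k+1)}$. To my knowledge this is the best previous finite-time result for $\epsilon\ll 1/L$.

For the related family $x+a+L\psi(x)$, Lian and Stenlund [LS] proved $\lambda\ge(\beta-o(1))\log L$ for all $a$ when $\epsilon\ge L^{\beta-1}$. For $\epsilon>(2+o(1))/(L\min_{\mathcal C}|\psi''|)$, they proved uniqueness of the stationary measure, and $\lambda\ge(\frac12-o(1))\log L$ for most $a$. Castro and Tenaglia [CT] obtained quenched mixing for $L\psi+a$ when $\epsilon>L^{\beta-1}$.

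Under an infinite-time summability condition, Shen [S] proved stochastic stability of a fixed interval map as $\epsilon\to0$. Without noise, Takahasi [Ta] showed that the measure of the Collet–Eckmann parameters of $x+a+L\psi(x)$ tends to $1$.

### New results

For $c\in\mathcal C$ and $j\ge0$, put
$$v_j(c)=f^{j+1}(c),\qquad D_j(c)=|(f^j)'(f(c))|,\qquad \sigma_j(c)=\epsilon\,|f''(c)|\,D_j(c)^2 .$$

**Theorem A.** For each $\delta\in(0,1]$ there are $\eta,L_0,K>0$, depending only on $\psi$ and $\delta$, with the following property. Let $L\ge L_0$, $a\in\mathbb R$ and $\epsilon>0$. Suppose that each $c\in\mathcal C$ has an integer $k_c\ge0$ with
$$\sum_{j=1}^{k_c}D_j(c)^{-1/2}\le\eta\qquad\text{and}\qquad \sigma_{k_c}(c)\ge1+\delta.\tag{H}$$
Then:

1. There is a unique stationary measure $\mu$, and it has full support. The law of $X_n$ converges to $\mu$ exponentially in total variation, uniformly in $X_0$.
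2. Every Borel set $Z\subset\mathbb T$ satisfies $\big|\mu(Z)-|Z|\big|\le K\sqrt{|Z|/L}$.
3. For every $X_0$, the exponent exists almost surely and equals a constant $\lambda$, independent of $X_0$, with
$$\Big|\lambda-\log L-\int_{\mathbb T}\log|\psi'|\,dx\Big|\le KL^{-1/2}.$$

Condition (H) allows close returns to $\mathcal C$. Taking $k_c=0$ covers every $a$ once $\epsilon\ge(1+\delta)/\min_{\mathcal C}|f''|$. The following special case already strengthens both main theorems of [BY].

**Corollary B.** Given $d_0>0$ there is $K_1$ such that, for all large $L$ and all $k$, the conditions $(\mathrm{H3})_{d_0,k}$ and $\epsilon\ge(K_1/L)^{2k+1}$ imply conclusions 1–3. If $\epsilon\ge L^{-(2k+1)(1-\beta)}$ and $L$ is also large in terms of $\beta$, the total variation distance in conclusion 1 is $O(\epsilon^{-1}L^{-\beta n/3})$.

The constant $1$ in (H) cannot be lowered, for any $k$.

**Theorem C.** Fix $\sigma\in(0,1)$.

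1. Let $\psi(x)=\cos2\pi x$. For all large integers $L$ and every $k\ge0$, there are $a$ and $\epsilon$ such that $(\mathrm{H3})_{1/8,k}$ holds, $\sigma_k(c)=\sigma$ for both critical points, and some ergodic stationary measure has negative exponent.
2. For any $\psi$, all large $L$ and $\epsilon=\sigma/\min_{\mathcal C}|f''|$, some $a$ admits such a measure.

**Theorem D.** There is $K=K(\psi)$ such that, for all large $L$ and all $a\in[0,1)$ outside a set of measure at most $K/L$, conclusions 1–3 of Theorem A hold for **every** $\epsilon>0$. The order $1/L$ is optimal.

We do not claim that (H) is necessary for each individual pair $(a,\epsilon)$.

### Method and credits

The sum in (H) is a truncation of the Nowicki–van Strien sum [NvS]. We introduce seminorms dual to the square-root spikes that invariant densities have along critical orbits (see Ruelle [R]). They satisfy a one-step inequality with the exact multiplier $|f'|^{-1/2}$, which leads to a renewal inequality (§3). A change of norm gives the sharp constant (§4).

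Lemma 1 is a standard binding estimate (compare [BC, S]). The parameter exclusion in §7 uses ideas of Benedicks–Carleson [BC] and Tsujii [Ts].

## 2. Preliminaries

We regard $f$ as a periodic map $\mathbb R\to\mathbb R$, and functions on $\mathbb T$ as periodic functions. Intervals are subsets of $\mathbb R$, and $B(y,r)=[y-r,y+r]$. Sums and maxima over $c$ run over one period. Constants $C$ depend only on $\psi$, and constants $C_\delta$ only on $\psi$ and $\delta$. We take $\eta\le1$, so (H) gives $\sum_{j=1}^{k_c}D_j^{-1}\le\eta^2\le 1$.

With $d(x)=\operatorname{dist}(x,\mathcal C)$, nondegeneracy gives
$$|f''|\le CL,\qquad C^{-1}L\,d(x)\le|f'(x)|\le CL\,d(x).\tag{1}$$
Let $I$ be an interval with $|I|\le1$, and let $m=\sup_I d$. Then $|I|\le Cm$, and $d\ge m/2$ on a subinterval of length $\min(|I|,m)/2$. Hence
$$|f(I)|\ge C^{-1}|I|\sup_I|f'|\qquad\text{and}\qquad |f(I)|\ge C^{-1}L|I|^2.\tag{2}$$

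Fix $\zeta=\zeta(\delta)\in(0,1/4)$ such that
$$b:=(1-2\zeta)(1-\zeta)\sqrt{1+\delta}\in(1,2).$$
Each $c\in\mathcal C$ has an interval neighbourhood $U_c$, independent of $L$, on which $f''/f''(c)\ge(1-\zeta)^2$. For $I\subset U_c$, the second difference of $f$ at the endpoints and midpoint of $I$ gives $|f(I)|\ge(1-\zeta)^2|f''(c)||I|^2/8$. By the arithmetic–geometric mean inequality,
$$|f(I)|+2\epsilon\ge(1-\zeta)\sqrt{\epsilon|f''(c)|}\;|I|\qquad(I\subset U_c).\tag{3}$$
This is the source of the constant $1$ in (H).

**Lemma 1.** There is $\tau_0=\tau_0(\psi)>0$ with the following property. Let $c\in\mathcal C$, $p\ge0$ and $r>0$ satisfy
$$\Sigma:=\sum_{j=1}^pD_j^{-1}\le1,\qquad \tau:=Lr\sum_{j=0}^{p-1}\frac{D_j^2}{D_{j+1}}\le\tau_0.$$
Let $F_0=\mathrm{id}$ and $F_{j+1}=f\circ F_j+e_j$, with constants $|e_j|\le r$. Then on $B(v_0,r)$:

- (a) $|F_j'/(f^j)'(v_0)-1|\le C\tau\le\frac12$ for $j\le p$, and $|f'\circ F_j|\ge\frac12|f'(v_j)|$ for $j<p$.
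- (b) The total variation of $1/F_p'$ is at most $C\tau/D_p$.
- (c) $\big|(F_p(x)-v_p)/(f^p)'(v_0)-(x-v_0)\big|\le r(C\tau+\Sigma)$.

*Proof.* Put $t_j=LrD_j^2/D_{j+1}$. Since $|f'(v_j)|=D_{j+1}/D_j$, the variation of $f'$ on $B(v_j,4rD_j)$ is at most $Ct_j|f'(v_j)|$.

Let $z_j=(F_j(x)-v_j)/(f^j)'(v_0)$. If $|z_j|\le4r$, then $|z_{j+1}-z_j|\le Crt_j+r/D_{j+1}$. For small $\tau_0$, induction gives $|z_j|\le4r$ for all $j\le p$, and also (c). The chain rule gives (a). Each $F_j$ is monotone, so $\log|F_p'|$ has variation at most $C\sum t_j=C\tau$. This gives (b). ∎

## 3. A renewal inequality

For a bounded Borel function $u$ on $\mathbb T$, write $\bar u=\int_{\mathbb T}u$. With $J$ ranging over bounded intervals, define
$$[u]=\sup_J\Big|\int_J(u-\bar u)\Big|,\qquad w_u(y,r)=\sup_{J\subset B(y,r)}\Big|\int_J(u-\bar u)\Big|,$$
$$N_su(y)=\int_s^\infty w_u(y,r)\,r^{-3/2}\,dr,\qquad A(u)=\max_{c}N_0u(f(c)),\qquad \|u\|_*=\sup_yN_0u(y).$$
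Full periods contribute nothing to $\int_J(u-\bar u)$. Hölder's inequality therefore gives $w_u(y,r)\le2\|u\|_{L^4}\min(2r,1)^{3/4}$. Also $w_{1_Z}(y,r)\le\min(2r,|Z|)$. Thus
$$\|u\|_*\le C\|u\|_{L^4},\qquad\|1_Z\|_*\le C|Z|^{1/2}.\tag{4}$$
Since $w_u$ is nondecreasing in $r$ and bounded by $[u]$,
$$w_u(y,r)\le\tfrac12\sqrt r\,N_ru(y),\qquad N_su(y)\le2s^{-1/2}[u].\tag{5}$$

Let $Su(x)=\frac1{2\epsilon}\int_{x-\epsilon}^{x+\epsilon}u$. Integrating in either order shows that $w_{Su}(y,r)\le\min(1,r/\epsilon)\,w_u(y,r+\epsilon)$. It follows that
$$N_s(Su)\le(1+\epsilon/s)^{3/2}N_su\quad(s>0),\qquad N_s(Su)\le5N_{\max(s,\epsilon)}u\quad(s\ge0).\tag{6}$$
For the second bound, note that the range $r\le\epsilon$ contributes at most $2\epsilon^{-1/2}w_u(y,2\epsilon)\le\sqrt2\,N_\epsilon u(y)$.

**Lemma 2.** (a) Suppose $c$ is a nearest critical point for every point of an interval $J$, and let $\alpha=\operatorname{dist}(J,c)$. Then
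$$\Big|\int_J(u\circ f-\bar u)\Big|\le CL^{-1/2}N_{L\alpha^2}u(f(c)).$$
Consequently,
$$|\overline{u\circ f}-\bar u|+[u\circ f]\le CL^{-1/2}A(u).\tag{7}$$

(b) If $g=|f'(y)|>0$ and $s\ge0$, then
$$N_s(u\circ f)(y)\le g^{-1/2}\big(N_{gs}u(f(y))+CA(u)\big).$$

*Proof.* (a) Let $v=f(c)$ and $\Phi(z)=\int_v^z(u-\bar u)$. By splitting $J$ and taking limits, we may assume that $J$ lies on one side of $c$ and that $\alpha>0$. Integration by parts gives
$$\int_J(u\circ f-\bar u)=\frac{\Phi\circ f}{f'}\bigg|_{\partial J}+\int_J(\Phi\circ f)\frac{f''}{(f')^2}.$$
At distance $t$ from $c$ we have $|\Phi\circ f|\le w_u(v,C_1Lt^2)$, for some $C_1=C_1(\psi)\ge1$. By (1) and (5), the boundary terms satisfy the required bound. The integral is at most
$$C\int_\alpha^\infty w_u(v,C_1Lt^2)\frac{dt}{Lt^2}\le CL^{-1/2}N_{L\alpha^2}u(v).$$
Every interval of length at most $1$ splits into boundedly many such $J$. This gives (7).

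(b) Write $A=A(u)$ and $d=d(y)$, so $g\asymp Ld$. Let $c$ be a nearest critical point to $y$, and define $\Phi$ as above. Choose $r_0=d/C$ so that $|f'|\ge g/2$ on $B(y,r_0)$. By (5) and (7), the scales $r\ge r_0$ contribute at most $Cd^{-1/2}L^{-1/2}A\le Cg^{-1/2}A$.

Now let $r\le r_0$ and $J\subset B(y,r)$. Put $Q(r)=gr+\|f''\|_\infty r^2$. Then
$$f(J)\subset B(f(y),Q(r))\subset B(f(c),CLd^2).$$
On the last interval, (5) gives $|\Phi|\le CL^{1/2}dA\le CgL^{-1/2}A$. The function $1/f'-1/f'(y)$ has supremum norm and variation at most $Cr/(gd)$ on $J$. Write
$$u\circ f-\bar u=\frac{(\Phi\circ f)'}{f'(y)}+(\Phi\circ f)'\Big(\frac1{f'}-\frac1{f'(y)}\Big)\quad\text{a.e.}$$
Integrate the second term by parts, and use (7) to replace $\bar u$ by $\overline{u\circ f}$. This gives
$$w_{u\circ f}(y,r)\le g^{-1}w_u(f(y),Q(r))+CL^{-1/2}A\,r/d.$$
We have $Q^{-3/2}Q'\ge g^{-1/2}r^{-3/2}(1-Cr/d)$ and $g^{-1}w_u(f(y),Q)\le CL^{-1/2}A$. Hence
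$$w_{u\circ f}(y,r)\,r^{-3/2}\le g^{-1/2}w_u(f(y),Q)\,Q^{-3/2}Q'+CL^{-1/2}A\,d^{-1}r^{-1/2}.$$
Integrate over $s\le r\le r_0$ and use $Q(s)\ge gs$. ∎

Fix a bounded Borel function $\varphi$ and let $u_n(x)=\mathbb E(\varphi(X_n)\mid X_0=x)$. For $n\ge1$ put $h_n=u_{n-1}\circ f$. Then $u_n=Sh_n$ and $\bar u_n=\bar h_n$.

Write $A_n=A(u_n)$. Set $A_n=0$ for $n<0$ and $h_n=0$ for $n\le0$. For $n\ge0$ define
$$E_n=\sum_{c}\Big(\sum_{j=1}^{k_c}D_j(c)^{-1/2}A_{n-j}+1_{\{n\le k_c\}}D_n(c)^{-1/2}\|\varphi\|_*\Big).$$

**Lemma 3.** Assume (H). For all $n\ge0$, $s\ge0$ and $c\in\mathcal C$,
$$N_su_n(f(c))\le CE_n+C\max(s,\epsilon)^{-1/2}\,D_{k_c}(c)^{-1}\,[h_{n-k_c}].$$

*Proof.* The case $n=0$ is immediate. Let $n\ge1$, $k=k_c$ and $s'=\max(s,\epsilon)$. Put
$$x_j=D_j^{-1/2}N_{s'D_j}h_{n-j}(v_j).$$
By (6), the left side is at most $5x_0$. For $j<\min(k,n-1)$, Lemma 2(b) and (6) give
$$x_j\le(1+D_{j+1}^{-1})^{3/2}x_{j+1}+CD_{j+1}^{-1/2}A_{n-j-1}.$$
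The product of the factors $(1+D_{j+1}^{-1})^{3/2}$ is at most $e^{3/2}$.

If $n>k$, iterate up to $x_k$, which by (5) is at most $2(s')^{-1/2}D_k^{-1}[h_{n-k}]$. If $n\le k$, iterate up to $x_{n-1}$, which by Lemma 2(b) is at most $CD_n^{-1/2}\|\varphi\|_*$. ∎

## 4. Contraction above the threshold

**Proposition 4.** If (H) holds, with $\eta$ small and $L$ large in terms of $\psi$ and $\delta$, then
$$\sum_{n\ge0}A_n\le C_\delta\|\varphi\|_* .$$

If $\epsilon>1$, then (5)–(7) give $A_n\le CL^{-1/2}A_{n-1}$ for $n\geq1$, which suffices. So assume $\epsilon\le1$.

Replace each $k_c$ by the least index with $\sigma_{k_c}(c)\ge1+\delta$. This preserves (H), and gives
$$L\epsilon D_j(c)^2\le C\quad(j<k_c),\qquad L\epsilon D_{k_c}(c)^2\ge C^{-1}.\tag{8}$$
Put $\ell=\sqrt{\epsilon/L}\le L^{-1/2}$ and $k^*=\max_ck_c$. By (8), $\ell\le C/(LD_j(c))$ for $j<k_c$. Summing over $j$ gives
$$(k^*+1)\ell\le CL^{-1/2}.\tag{9}$$

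### One passage through a fold

Let $I\subset U_c$ be a nondegenerate interval, and let $D=D_{k_c}(c)$. Define
$$\rho(z)=\frac1{2\epsilon}\big|\{x\in I:|f(x)-z|\le\epsilon\}\big|,\qquad T=\max\rho,\qquad J_t=\{\rho>t\}\quad(0<t<T).$$
Thus $\rho$ is the density obtained from Lebesgue measure on $I$ by applying $f$ and adding noise.

Each $J_t$ is an interval. To see this, suppose $f''>0$ on $U_c$; the other case is symmetric. The density of $f_*(1_I\,dx)$ vanishes to the left of $y_0=\inf f(I)$ and is nonincreasing to its right. Its moving average $\rho$ is therefore nondecreasing up to $y_0+\epsilon$ and nonincreasing afterwards.

**Lemma 5.** We have $T\le CD$. For each $R\ge2$ there are $\theta<1$ and a Lipschitz function $G:[0,\infty)\to(0,\infty)$, depending only on $\psi,\delta,R$, with the following properties. The function $G$ is constant on $[R,\infty)$ and at least $R/4$ on $[R/2,\infty)$. The quantity
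$$\Gamma(I):=\frac1D\int_0^TG(D|J_t|/\ell)\,dt$$
satisfies $\Gamma(I)\le C\sqrt R$, with $C$ independent of $R$. If $|I|\le R\ell/2$, it also satisfies $\Gamma(I)\le\theta\,G(|I|/\ell)$.

*Proof.* By (2), applied on each side of $c$, every interval $Z$ satisfies $|I\cap f^{-1}Z|\le C\sqrt{|Z|/L}$. Hence
$$T\le\frac{\min(|I|,C\ell)}{2\epsilon},\qquad t|J_t|\le\int_{J_t}\rho\le C\sqrt{|J_t|/L}.$$
Set $x=|I|/\ell$, $s_0=T/D$ and $\xi(s)=D|J_{Ds}|/\ell$. Then $\Gamma(I)=\int_0^{s_0}G(\xi(s))\,ds$, and (8) gives
$$\int_0^{s_0}\xi\,ds=x,\qquad s_0\le C\min(x,1),\qquad\xi(s)\le Cs^{-2}.\tag{10}$$
In particular, $T\le CD$.

Next we show that a definite fraction of the mass lies on longer intervals. The support of $\rho$ has length $\Lambda=|f(I)|+2\epsilon$. Suppose $z$ lies in the support, at distance at least $\zeta\Lambda$ from both ends. Then
$$|B(z,\epsilon)\cap f(I)|\ge\min(\zeta\Lambda,2\epsilon,|f(I)|)\ge2\zeta\epsilon|f(I)|/\Lambda.$$
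By (2), $\sup_I|f'|\le C|f(I)|/|I|$, so $\rho(z)\ge t_1:=\zeta|I|/(C\Lambda)$. Thus $|J_t|\ge(1-2\zeta)\Lambda$ for $t<t_1$. Using (3), (H), $\Lambda\ge2\epsilon$ and (8), we obtain $p_0,x_0\in(0,1)$, depending only on $\psi$ and $\delta$, such that
$$\int_{\{\xi\ge\max(bx,x_0)\}}\xi\,ds\ge p_0x.\tag{11}$$

Choose an integer $m\ge1$ with $p_0b^m\ge2$. Define
$$\chi(y)=\tfrac12\min(1,y/R)^m,\qquad G(y)=\gamma+\min(y,R)\,(1-\chi(y)),$$
where $\gamma\in(0,1]$ is chosen below. Since $G(y)\le1+\min(y,R)$, (10) gives $\Gamma(I)\le C\sqrt R$.

Now let $x\le R/2$, and put $\gamma_1=p_0\chi(x_0)/4$. Since $bx\le R$, we have $p_0\chi(bx)\ge2\chi(x)$. Hence $p_0\chi(\max(bx,x_0))\ge\chi(x)+2\gamma_1$. By (10) and (11),
$$\Gamma(I)\le\gamma s_0+\int_0^{s_0}\xi\,(1-\chi(\xi))\,ds\le x\big(1+C\gamma-\chi(x)-2\gamma_1\big).$$
Choose $\gamma$ with $C\gamma\le\gamma_1$. Then $\Gamma(I)\le(1-\gamma_1)G(x)$. ∎

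### Proof of Proposition 4

We choose constants in this order: $R=R(\psi)$, then $G$, then $M\ge R$, and finally $\eta$ and $L_0$. Until $M$ is fixed, $C_\delta$ is independent of $M$. We take $L$ so large that $B(c,M\ell)\subset U_c$ and that $c$ is the nearest critical point throughout $B(c,M\ell)$. Put
$$V_n=\sup_J\frac{|\int_J(h_n-\bar h_n)|}{G(|J|/\ell)},\qquad V_n^*=\max_cV_{n-k_c},\qquad E_n'=E_n+\ell\sum_{j=0}^{k^*}A_{n-j}.$$
Since $G$ is bounded above and below, $C_\delta^{-1}[h_n]\le V_n\le C_\delta[h_n]$. For $n\ge0$ we estimate $\int_I(h_{n+1}-\bar u_n)$ on two kinds of intervals.

*Outer intervals:* $|I|\le1$ and $\operatorname{dist}(I,\mathcal C)\ge M\ell/2$. Lemma 2(a), Lemma 3 with $s=M^2\epsilon/4$, and (8) give
$$\Big|\int_I(h_{n+1}-\bar u_n)\Big|\le C_\delta M^{-1}V_n^*+CL^{-1/2}E_n.\tag{12}$$

*Inner intervals:* $I\subset B(c,M\ell)$. We claim that
$$\Big|\int_I(h_{n+1}-\bar u_n)\Big|\le\big(\Gamma(I)+C_\delta M^2\eta^2\big)V_n^*+CML^{-1/2}E_n'.\tag{13}$$
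Write $k=k_c$ and $D=D_k(c)$. If $n\le k$, the claim follows from Lemmas 2(a) and 3, because $h_{n-k}=0$.

If $n>k$, put $h=h_{n-k}-\bar u_{n-k}$, which has mean zero. Let $F$ be a composition of $k$ independent random maps $y\mapsto f(y)+\omega$. Then $h_n=\mathbb E(h_{n-k}\circ F)$, so
$$\int_I(h_{n+1}-\bar u_{n-k})=\int\rho\cdot(h_n-\bar u_{n-k})=\int_0^T\mathbb E\Big(\int_{J_t}h\circ F\Big)dt.$$
All the $J_t$ lie in $B(v_0,r)$ with $r=CM^2\epsilon\ge\epsilon$. By (8), Lemma 1 applies with $p=k$ and $\tau\le CM^2\eta^2$. Integrating by parts as in Lemma 2(b), we get
$$\Big|\int_{J_t}h\circ F\Big|\le\frac1D\Big(\Big|\int_{F(J_t)}h\Big|+C\tau[h]\Big)\le\frac{V_{n-k}}D\big(G(D|J_t|/\ell)+C_\delta\tau\big).$$
The last step uses $|F(J_t)|=D|J_t|(1+O(\tau))$, and that $G$ is Lipschitz and eventually constant. Integrate over $t$ and use $T\le CD$. Finally, (7) gives $|\bar u_n-\bar u_{n-k}|\le CL^{-1/2}\sum_{j=1}^kA_{n-j}$. This proves (13).

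We can now bound $V_{n+1}$. An interval $J$ with $|J|\le R\ell/2$ is inner or outer. If it is inner, then $\Gamma(J)\le\theta G(|J|/\ell)$. In both cases, replacing $\bar u_n$ by $\bar h_{n+1}$ costs at most $CR\ell L^{-1/2}A_n$.

For longer $J$ we have $G(|J|/\ell)\ge R/4$, and we use
$$[h_{n+1}]\le2\sup_{|I|\le1}\Big|\int_I(h_{n+1}-\bar u_n)\Big|.$$
Each such $I$ splits into at most $C$ inner and outer intervals. The terms involving $\Gamma$ then total at most $C\sqrt R\,V_n^*$. Fix $R$ so that this $C\sqrt R$ is at most $R/8$.

Together, the two cases give
$$V_{n+1}\le\big(\max(\theta,\tfrac12)+C_\delta M^{-1}+C_\delta M^2\eta^2\big)V_n^*+C_\delta ML^{-1/2}E_n'.$$
Fix $M$ large. There is then $\theta_1=\theta_1(\psi,\delta)<1$ such that, for all small $\eta$,
$$V_{n+1}\le\theta_1\max_cV_{n-k_c}+C_\delta L^{-1/2}E_n'.$$
Set $E_n'=0$ for $n<0$ and iterate. Each step selects one critical point, so
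$$V_{n+1}\le C_\delta L^{-1/2}\sum_{(m_c)\in\mathbb Z_{\ge0}^{\mathcal C}}\theta_1^{\sum_c m_c}\,E'_{n-\sum_cm_c(k_c+1)}.$$
Hence $\sum_{n\le m}V_n\le C_\delta L^{-1/2}\sum_{n\le m}E_n'$ for every $m$.

Lemma 3 and (8) give $A_n\le CE_n+C_\delta L^{1/2}\sum_cV_{n-k_c}$. Using (H) and (9), we conclude that
$$\sum_{n\le m}A_n\le C_\delta\sum_{n\le m}E_n'\le C_\delta\|\varphi\|_*+C_\delta(\eta+L^{-1/2})\sum_{n\le m}A_n.$$
The sums are finite by (4). For small $\eta$ and large $L$, the last term can be absorbed into the left side. ∎

## 5. Proofs of Theorem A and Corollary B

**Uniqueness and mixing.** For $n\ge1$, (7) gives
$$\|u_n-\bar u_n\|_\infty\le\frac{[h_n]}{2\epsilon}\le C\epsilon^{-1}L^{-1/2}A_{n-1}.\tag{14}$$
The oscillation $\operatorname{osc}u_n=\sup u_n-\inf u_n$ is nonincreasing in $n$. So Proposition 4 and (4) give $n\operatorname{osc}u_n\le C_\delta\epsilon^{-1}\operatorname{osc}\varphi$.

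Thus some power of the Markov operator halves the oscillation of every bounded function. By duality, it halves total variation distances between probability measures. This gives existence and uniqueness of $\mu$, and uniform exponential convergence.

**The measure and the exponent.** We have $\bar u_n\to\int\varphi\,d\mu$. By (7) and Proposition 4,
$$\Big|\int\varphi\,d\mu-\bar\varphi\Big|\le CL^{-1/2}\sum_nA_n\le C_\delta L^{-1/2}\|\varphi\|_*.\tag{15}$$
Taking $\varphi=1_Z$ and using (4) proves conclusion 2.

The unique stationary measure is ergodic. Birkhoff's theorem shows that, for $\mu$-almost every $X_0$, the exponent almost surely equals
$$\lambda=\log L+\int S(\log|\psi'|)\,d\mu.$$
The probability of convergence to $\lambda$, as a function of $X_0$, is fixed by the Markov operator. It is therefore constant, and so equals $1$ everywhere.

The function $S(\log|\psi'|)$ is bounded and has mean $\int\log|\psi'|$. Its $L^4$ norm is at most $\|\log|\psi'|\|_{L^4}<\infty$. Now (4) and (15) prove conclusion 3.

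**Full support.** Let $\mathcal S\subset\mathbb R$ be the lift of $\operatorname{supp}\mu+[-\epsilon,\epsilon]$. Stationarity gives $\operatorname{supp}\mu=f(\mathcal S)$ mod $1$, and so $f(\mathcal S)+[-\epsilon,\epsilon]\subset\mathcal S$. As $f$ is onto $\mathbb T$ for large $L$, it suffices to show that $\mathcal S=\mathbb R$.

Suppose not. Then $\epsilon<1$, so we may assume (8). The closed periodic set $\mathcal S$ contains a longest interval $I$, and $0<|I|<1$. Since $|f(I)|\le|I|$, (1) and (2) give $m:=\sup_Id\le C/L$. Hence $I\subset B(c,m)\subset U_c$ for some $c$. The interval $I_1=f(I)+[-\epsilon,\epsilon]$ lies in $\mathcal S\cap B(v_0,r)$, where $r=CLm^2+\epsilon$.

Let $H=H(\psi)$ be large. Let $p$ be the least $j\le k_c$ with $LmD_j\ge H$, or $p=k_c$ if there is none. By (8), Lemma 1 applies with $\tau\le CH^2\eta^2$. So the interval $f^p(I_1)\subset\mathcal S$ has length at least $(1-C\tau)D_p|I_1|$.

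If $LmD_p\ge H$, this length is at least $H|I|/C$ by (2). If $p=k_c$, it is at least $(1-C\tau)b|I|$ by (3). For large $H$ and then small $\eta$, both bounds exceed $|I|$. This contradiction completes the proof of Theorem A. ∎

**Proof of Corollary B.** Choose $K_1\ge1$ so that $|f'|\ge L/K_1$ on $\{d\ge d_0\}$ and $|f''|\ge2L/K_1$ on $\mathcal C$. Then $D_j\ge(L/K_1)^j$ for $j\le k$. For large $L$, (H) holds with $k_c=k$ and $\delta=1$.

Suppose $\epsilon\ge L^{-(2k+1)(1-\beta)}$, and put $z=(K_1L^{-\beta})^{1/2}<1$. Then $D_j^{-1/2}\le z^j$ for $j\le k$, and $(L\epsilon D_k^2)^{-1/2}\le z^{k+1}$. Lemma 3 and (7) give
$$A_n\le C\sum_{j\ge1}z^jA_{n-j}+Cz^n\|\varphi\|_*.$$
By induction, $A_n\le C((1+C)z)^n\|\varphi\|_*\le CL^{-\beta n/3}\|\varphi\|_*$. Now apply (14). ∎

## 6. Proof of Theorem C

Let $c\in\mathcal C$ and $q=\frac12f''(c)(f^k)'(v_0)$. Suppose that
$$D_{j+1}\ge LD_j\quad(j<k),\qquad v_k\equiv c-\frac1{2q}\pmod 1,\qquad\sigma_k(c)=\sigma.\tag{16}$$
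We first show that (16) produces a negative exponent. Below, $o(1)$ refers to $L\to\infty$ and is uniform in $k$.

The chain $Y_n=X_n+\omega_n$ satisfies $Y_{n+1}=f(Y_n)+\omega_{n+1}$. Use the coordinate $z=q(y-c)$ near $c\in\mathbb T$, and let $U=\{|z|\le1\}$. If $Y_0\in U$, then $|Y_1-v_0|\le r:=C/(LD_k^2)$, where we may take $r\geq\epsilon$.

Lemma 1 applies with $p=k$ and $\tau+\Sigma=O(1/L)$. Combined with Taylor's formula at $c$, it shows that the coordinate of $Y_{k+1}$ is
$$z'=z^2-\tfrac12+\tfrac\sigma2\,\xi+o(1),$$
where $z$ is the coordinate of $Y_0$ and $\xi=\pm\omega_1/\epsilon$ is uniform on $[-1,1]$. It also gives
$$\prod_{j=0}^k|f'(Y_j)|=|2z|\,(1+o(1)).$$
Since $|z'|\le(1+\sigma)/2+o(1)<1$, the $(k+1)$-step chain preserves $U$. It is Feller, so it has a stationary measure $\nu$ on $U$. By stationarity and strict concavity of the square root,
$$\int|2z|^{1/2}d\nu\le\max_{|m|\le1}\mathbb E|m+\sigma\xi|^{1/2}+o(1)=\mathbb E(1+\sigma\xi)^{1/2}+o(1),\qquad \mathbb E(1+\sigma\xi)^{1/2}<1.$$
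For large $L$, Jensen's inequality gives $\mathbb E_\nu\sum_{j=0}^k\log|f'(Y_j)|<0$.

The average $\mu'$ of the laws of $Y_0,\dots,Y_k$ is stationary for $(Y_n)$, and $\int\log|f'|\,d\mu'<0$. So $f_*\mu'$ is stationary for $(X_n)$ and has an ergodic component with negative exponent.

It remains to arrange (16). For part 2, take $k=0$, choose $c$ minimizing $|f''|$, and solve for $a$.

For part 1, take $c=0$. Since $L$ is an integer, the critical points $0$ and $1/2$ have the same image mod $1$. They also have the same $|f''|$.

Regard $v_j$ as a continuous real function of $a$. Starting from $\Delta_0=[0,3]$, choose nested closed intervals $\Delta_j$ such that $|v_j(\Delta_j)|\ge3$ and $v_j(\Delta_{j+1})$ is an integer translate of $[1/8,3/8]$. The induction continues because $v_{j+1}=L\cos(2\pi v_j)+a$ gives $|v_{j+1}(\Delta_{j+1})|\ge\sqrt2L-3$.

On $\Delta_k$, both $(\mathrm{H3})_{1/8,k}$ and the first condition in (16) hold. There $q$ is continuous and $|q|>1$, so $v_k+1/(2q)$ takes an integer value. Choose such an $a$, and then choose $\epsilon$ so that $\sigma_k(c)=\sigma$. ∎

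## 7. Proof of Theorem D

Optimality follows from the observation in [LS]. Let $r=1/(CL)$, with $C$ so large that $|f'|\le1/3$ on $B(c,3r)$. Suppose $f(c)$ is within $r$ of $c$ mod $1$, and $\epsilon\le r$. Then $(Y_n)$ preserves $B(c,3r)$, which gives a negative exponent. These parameters have measure $2r$.

For the main assertion, let $\eta$ be given by Theorem A with $\delta=1$. We show that, outside a set of measure $O(1/L)$,
$$\sum_{j=1}^\infty D_j(c)^{-1/2}\le\eta\quad\text{for all }c\in\mathcal C.\tag{17}$$
Then $D_j(c)\to\infty$, so (H) holds for every $\epsilon>0$.

Write $g_j(c)=|f'(v_j(c))|$. For any $t>0$, the set $\{a\in[0,1):\min_cg_0(c)<2t\}$ is covered by at most $C$ intervals of length $Ct/L$. Fix a large $t_0=t_0(\psi)$ and discard the parameters with $\min_cg_0(c)<t_0$. The rest are divided into the sets
$$\mathcal A_t=\{a\in[0,1):t\le\min_cg_0(c)<2t\},\qquad t=2^it_0\le CL.$$

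Fix such a $t$. Put $n_0=500$, $\alpha=3^{-n_0}$, $p_n=\max(n_0,\lceil\sqrt n\,\rceil)$, and
$$\gamma_n=\begin{cases}t^{-3^{n}\alpha},&0\le n<n_0,\\(tn)^{-30},&n\ge n_0,\end{cases}\qquad b_n=\begin{cases}t^{n/4},&0\le n\le n_0,\\(tn)^{70},&n>n_0.\end{cases}$$
The sequence $\gamma_n$ decreases. For large $t_0$,
$$\sum_{n\ge1}b_n^{-1/2}\le Ct^{-1/8}\le\eta,\qquad b_{p_n}\ge4(tn)^{33}.\tag{18}$$
Call $a\in\mathcal A_t$ *$n$-good* if $g_j(c)\ge\gamma_j$ for all $j<n$ and all $c$. Every $a\in\mathcal A_t$ is $1$-good.

### Binding

Let $g=|f'(x)|>0$, and let $c'$ be a nearest critical point to $x$. Then $|f(x)-f(c')|\le Cg^2/L$. By (1), there is $\kappa=\kappa(\psi)>0$ such that
$$g\le\kappa\sqrt t\quad\Longrightarrow\quad|f'(f(x))|\ge t/2.\tag{19}$$
Suppose $D_i(c')\ge b_i$ for $i\le p$, and
$$\tau=Cg^2\sum_{i<p}D_i(c')^2/D_{i+1}(c')\le\tau_0.$$
Then Lemma 1 gives
$$|(f^{i+1})'(x)|\ge\tfrac12gD_i(c')\quad(i\le p),\qquad|f'(f^{i+1}x)|\ge\tfrac12g_i(c')\quad(i<p).\tag{20}$$
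If $gD_i(c')<4$ for all $i<p$, the condition on $\tau$ follows from (18). In that case, for $i<p$,
$$|f'(f^{i+1}x)|\ge\frac{D_{i+1}(c')}{2D_i(c')}\ge\frac{g\,b_{i+1}}8\ge g.\tag{21}$$
If $p$ is the least index with $gD_p(c')\ge4$, we call $x,\dots,f^px$ a *block*. By (20), the product of $|f'|$ over a block is at least $2$. The product over any nonempty initial part of a block is at least $g/2$.

### Step 1: growth

*If $a$ is $n$-good, then $D_m(c)\ge b_m$ for all $m\le n$ and all $c$.*

First let $1\le m\le n_0$. Each factor of $D_m=g_0\cdots g_{m-1}$ is at least $t^{-1/3}$. By (19), either $g_j\ge t^{1/4}$ or $g_jg_{j+1}\ge t^{1/2}$. Group $g_1,\dots,g_{m-1}$ from left to right into such singles and pairs. If the last factor is left over, pair it with $g_0\ge t$. This gives $D_m\ge t^{m/4}$.

For $m>n_0$, use induction on $m$, simultaneously for all critical points. Split $v_{n_0},\dots,v_{m-1}$ into consecutive blocks, the last possibly incomplete. Each block starts with $g\ge(tm)^{-30}$. By (18) and the induction hypothesis, it has $p\le p_m\le m-1$. Hence
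$$D_m\ge t^{125}\cdot2^{\lfloor(m-n_0)/(p_m+1)\rfloor}\cdot\tfrac12(tm)^{-30}\ge(tm)^{70}.$$
The last inequality holds for all $m>n_0$ once $t_0$ is large.

### Step 2: expansion before a first failure

*If $a$ is $n$-good and $g_n(c)<\gamma_n$, then along the orbit of $c$,*
$$g_jD_n/D_j\ge C^{-1}\gamma_n\,t^{1+\alpha}n^3\qquad(0\le j<n).\tag{22}$$

We have $g_n<g_j$ for all $j<n$. By Step 1 and (21), a block starting at $v_j$ with $j<n$ must end before $v_n$. So $v_j,\dots,v_{n-1}$ splits into complete blocks, and
$$D_n\ge D_j\qquad(j\le n).\tag{23}$$

*Case $n<n_0$.* If $g_j>\kappa\sqrt t$, then (23) gives $g_jD_n/D_j\ge g_j^2\ge\kappa^2t$. Otherwise $g_{j+1}\ge t/2$ by (19). Then $j+2\le n$, and (23) gives
$$g_jD_n/D_j\ge g_j^2g_{j+1}\ge\gamma_{n-1}^2t/2.$$
Since $1\ge\gamma_{n-1}^2=\gamma_n/\gamma_{n-1}\ge\gamma_nt^\alpha$, both alternatives imply (22).

*Case $n\ge n_0$.* Put $H=(tn)^3$. If $g_j\ge H\gamma_n$, then (23) implies (22).

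Otherwise, let $c'$ be a nearest critical point to $v_j$, and let $p$ be least with $g_jD_p(c')\ge H$. By (18) and Step 1, $1\le p\le p_n\le n$. The binding parameter for $x=v_j$ satisfies
$$\tau=Cg_j\sum_{i<p}\frac{g_jD_i(c')}{g_i(c')}\le CW,\qquad W:=\frac{H^2p\,\gamma_n}{\gamma_{p-1}}.$$
If $p\le n_0$, then $W\le n_0(tn)^{-24}t^{1/3}$. If $p>n_0$, then $t^{125}\le D_{n_0}(c')<(tn)^{33}$, so $n>t$. Also $p\le2\sqrt n$ in that case, and therefore $W\le Cn^{12+1/2-15}$. Either way, $W\le C/t$.

For large $t_0$, it follows that (20) applies and that $\gamma_{p-1}>2\gamma_n$. Thus $g_{j+1},\dots,g_{j+p}$ all exceed $\gamma_n$, which forces $j+p<n$. By (20) and (23),
$$D_n\ge D_{j+p+1}\ge HD_j/2.$$
Since $g_j\ge\gamma_n$, this proves (22).

### Step 3: the excluded measure

For $n\ge1$, let $\mathcal F=\mathcal F(t,n,c)$ be the set of $n$-good $a\in\mathcal A_t$ with $g_n(c)<\gamma_n$. Put $\Theta=t^{1+\alpha}n^2$, and note that $\gamma_n\Theta\le Ct$.

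Fix $a\in\mathcal F$. By (22),
$$\sum_{j<n}\frac{D_j^2}{D_{j+1}}=\sum_{j<n}\frac{D_j}{g_j}\le\frac{CD_n}{\gamma_n\Theta}.$$
So Lemma 1 applies with $p=n$ and $r=r(a)=\gamma_n\Theta/(C_2LD_n)$, for a large $C_2=C_2(\psi)$.

For $a'\in B(a,r)$, take all $e_j=a'-a$. The critical orbit for the parameter $a'$ is then $v_j(a')=F_j(v_0+a'-a)$. Its derivative in the parameter is
$$\frac{dv_n}{da'}=F_n'\sum_{j=0}^n\frac1{F_j'},$$
with the $F_j'$ evaluated at $v_0+a'-a$. By Lemma 1(a), Step 1 and (18), its modulus lies between $D_n/4$ and $3D_n$.

Since $rD_n\le Ct/L\le C$, the image of $B(a,r)$ under this monotone map has bounded length. By (1), it meets $\{|f'|<\gamma_n\}$ in measure at most $C\gamma_n/L$. Therefore
$$|\mathcal F\cap B(a,r)|\le\frac{C\gamma_n}{LD_n}\le\frac{Cr}\Theta.$$

All the intervals $B(a,r(a))$ lie in the $Ct/L$-neighbourhood of $\mathcal A_t$, which has measure at most $Ct/L$. By the Besicovitch covering theorem, a countable subfamily with bounded overlap covers $\mathcal F$. Hence
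$$|\mathcal F(t,n,c)|\le\frac{Ct}{L\Theta}=\frac{C}{L\,t^{\alpha}n^2}.$$
Summing over $n\ge1$, $c\in\mathcal C$ and $t=2^it_0$ gives $O(1/L)$. Every remaining parameter is $n$-good for all $n$, so Step 1 and (18) give (17). ∎
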